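# Black hole echoes reveal the spectrum of stored Hawking radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A peak in the correlation between consecutive black hole phase transitions, the dynamical echo, has been proposed as a probe of Hawking radiation. We solve the model in which it was found and show that its echo disappears on the full one-dimensional free energy landscape. An echo reappears when the emitted quanta are retained and shift the barriers. For one long-lived level we prove that at least two echoes occur at all emission and switching rates. For several levels and rare switching we obtain the echo time and height. In the rare-switching limit, the two-event distribution also determines the exchange rates, degeneracy and Boltzmann factors of every level, even if there are infinitely many, apart from one explicit exceptional case.

---

Black holes carry entropy and radiate thermally [1], which makes them a meeting point of gravity, quantum theory and statistical physics. In anti-de Sitter (AdS) space they also change phase, through the Hawking–Page transition [2] or the van der Waals transition of the Reissner–Nordström-AdS (RN-AdS) family [3]. The kinetics of these transitions can be described as stochastic motion on a generalized free energy landscape [4]. This description has been extended to evaporation [5], and to memory friction and stochastic thermodynamics [6].

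Correlations between consecutive transitions contain information that mean rates do not. In single-molecule kinetics, Cao and Yang showed that a hidden slow variable can produce a two-event echo [7]. Yue and Wang [8] brought this idea to black holes. They found a peak numerically in a harmonic model with an evaporation sink, and suggested that it could constrain both the radiation and the transition kinetics.

We go beyond that work in two ways. The existence of the echo becomes a non-perturbative theorem, in a model whose memory has a physical carrier. The suggested constraints become a complete reconstruction of the model's parameters.

The RN-AdS landscape at charge $Q$, AdS radius $L$ and temperature $T=1/\beta$ is [4]

$$
G(r)=M(r)-\pi Tr^2,\qquad M(r)=\frac r2\Big(1+\frac{r^2}{L^2}+\frac{Q^2}{r^2}\Big). \tag{1}
$$

In the bistable range it has minima at $r_A$ (small black hole) and $r_B$ (large black hole), and a maximum at $r_m$. Let $f_a$ and $f_b$ be the densities of the dwell times in the two phases. Let $f_{ba}(t_1,t_2)$ be the joint density for a stay in B followed by a stay in A. Define

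$$
D(t_1,t_2)=f_{ba}(t_1,t_2)-f_b(t_1)f_a(t_2),\qquad \delta=|D|. \tag{2}
$$

An echo is a local maximum of $\delta(\kappa t,t)$ at some $t>0$. The same-time case is $\kappa=1$.

In Ref. [8] each basin is harmonic, with relaxation rate $\lambda_{a,b}$ and variance $\theta_{a,b}$, and the sink in phase A has curvature $K_{a_2}$. We solve this model in Appendix A. For weak sinks, and times short compared with the switching and evaporation times,

$$
\delta(t,t)\simeq K_{AB}K_{BA}K_{a_2}|\theta_a-\theta_b|\,e^{-2\lambda_bt}\,\frac{1-e^{-2\lambda_at}}{2\lambda_a},
\qquad t_e=\frac{\ln(1+\lambda_a/\lambda_b)}{2\lambda_a}. \tag{3}
$$

Here $K_{AB}$ and $K_{BA}$ are the Kramers rates and $t_e$ is the echo time. Table I compares this with the published values.

**Table I.** Equation (3), evaluated by hand at $T=0.03$, $Q=0.1$, $L=10$ with the rates listed in Ref. [8].

| Friction $\eta$ | Peak, Eq. (3) | Peak, Ref. [8] | $t_e$, Eq. (3) | $t_e$, Ref. [8] |
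|---|---|---|---|---|
| 50 | $2.09\times10^{-34}$ | $2.09\times10^{-34}$ | 13.1 | 13.6 |
| 100 | $1.05\times10^{-34}$ | $1.04\times10^{-34}$ | 26.1 | 26.4 |
| 200 | $5.23\times10^{-35}$ | $5.23\times10^{-35}$ | 52.2 | 52.0 |

This signal has contrast $\delta/(f_bf_a)\approx4\times10^{-13}$. It arises because the displacement $r-r_B$ before a switch is reused as $r-r_A$ after it.

A continuous trajectory has no such memory. Consider diffusion on the full landscape (1) with any evaporation sink, and record a switch on first arrival at the other minimum. Every stay in A then starts at $r_A$, so the strong Markov property gives $f_{ba}=f_bf_a$ exactly. By this standard renewal argument, an echo needs a second variable that survives the crossing.

The radiation supplies one. Let $n_j$ count the emitted bosons in a long-lived level $j$ of degeneracy $g_j$, and let $\varepsilon_j(r)$ be the free energy cost of one quantum. To first order in the backreaction,

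$$
G_n(r)=G(r)+\sum_jn_j\varepsilon_j(r). \tag{4}
$$

There are two natural examples, and in both $\varepsilon_j$ decreases with $r$.

- Neutral quanta can be trapped between the centrifugal barrier and the AdS boundary, with widths exponentially small in the angular momentum [9]. A heavier black hole binds them more strongly (Appendix A).
- Quanta of charge $-q$, opposite in sign to $Q>0$, can be stored in a weakly coupled resonator of frequency $\omega$. Equation (1) then gives $\varepsilon=\omega+qQ/r$.

Write $w_j^a,w_j^m,w_j^b$ for $\beta\varepsilon_j$ at $r_A,r_m,r_B$, and set $z=e^{-w}$ and $\nu=z/(1-z)$. We assume throughout that

$$
a_j\equiv w_j^a-w_j^m>0,\qquad b_j\equiv w_j^m-w_j^b>0,\qquad w_j^b>0,\qquad 4a_j<w_j^a . \tag{5}
$$

The last condition gives the escape rate a finite fourth moment. Kramers' formula [10] applied to Eq. (4), with the small change of prefactor neglected, yields

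$$
k_a(n)=K_{AB}\,e^{\sum_ja_jn_j},\qquad k_b(n)=K_{BA}\,e^{-\sum_jb_jn_j}. \tag{6}
$$

The Hawking temperature equals $T$ at both minima. Spontaneous emission, stimulated emission and absorption [11] in phase $s=a,b$ therefore have the generator

$$
L_s\phi=\sum_j\Gamma_j^s\Big\{\nu_j^s(n_j+g_j)[\phi(n+e_j)-\phi(n)]+(1+\nu_j^s)\,n_j[\phi(n-e_j)-\phi(n)]\Big\}, \tag{7}
$$

where $\Gamma_j^s>0$ is the width of the level and $e_j$ adds one quantum to it. A switch leaves $n$ unchanged.

Equations (6) and (7) define the model to which our theorems apply. It is a discrete relative of the Agmon–Hopfield model [12]. It presumes high barriers, and exchange that is slow compared with radial relaxation and barrier crossing. Faster modes are counted as part of the bath. For infinitely many levels we require bounded widths and $\sum_jg_j(z_j^b+z_j^ae^{4a_j})<\infty$.

Let $\pi_a,\pi_m,\pi_b$ be the thermal distributions of $n$ with Boltzmann factors $z^a,z^m,z^b$, and denote their averages by $\langle\cdot\rangle_s$. The mean dwell time in phase $s$ is $1/\bar k_s$, where $\bar k_s=\langle k_s\rangle_s$. The dwell-time density for given initial $n$ is $h_s(t)=e^{t(L_s-k_s)}k_s$. Detailed balance gives (Appendix B)

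$$
D(t_1,t_2)=\mathrm{Cov}_m\big(h_b(t_1),\,h_a(t_2)\big). \tag{8}
$$

The echo thus measures fluctuations of the radiation at the transition state.

**Echoes at All Radiation and Transition Rates.** Stored quanta shorten a stay in A and lengthen a stay in B. For one level this opposition forces an echo, with no separation between the exchange and switching times.

*Theorem 1. Consider one level obeying (5), with any degeneracy and any positive $\Gamma^a,\Gamma^b,K_{AB},K_{BA}$. For every $\kappa>0$, the function $D(\kappa t,t)$ is negative at $t=0$, strictly positive at some later time, and negative for all large $t$, where it tends to zero. Hence $\delta(\kappa t,t)$ has at least two nodes, each followed by an echo.*

The proof is in Appendix C.

A weaker statement holds for any set of levels, finite or infinite, at any rates. We have $D(0,0)<0$ (Appendix B), while normalization gives $\int_0^\infty D(0,t)\,dt=0$. So $D(0,t)>0$ somewhere. By continuity, $D(\kappa t,t)$ changes sign for all small $\kappa$. Since $|D|\le K_{BA}f_a(t_2)\to0$, an echo follows the node.

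**Echo Time and Height.** We now let $K_{AB}$ and $K_{BA}$ be proportional to a small parameter $\epsilon$, with the levels fixed. We call this rare switching. For each level define

$$
X=\frac{\sinh^2(a/2)}{\sinh^2(w^m/2)},\qquad
Y=\frac{\sinh^2(b/2)}{\sinh^2(w^m/2)},\qquad
C=\sqrt{XY}\,\frac{\sinh(w^a/2)\sinh(w^b/2)}{\sinh^2(w^m/2)}, \tag{9}
$$

and $W=XY+C$. Condition (5) implies $0<X,Y<1$ and $C>0$.

*Theorem 2. Take finitely many levels. Suppose that level 1 is strictly the narrowest in both phases, with $\gamma_a\equiv\Gamma_1^a<\gamma_b\equiv\Gamma_1^b$. As $\epsilon\to0$ there is a same-time echo with*

$$
t_e=\frac1{\gamma_b}\ln\frac{\gamma_a+\gamma_b}{\gamma_a\bar k_b\mathcal T}+o(1),\qquad
\delta(t_e,t_e)=\bar k_a\bar k_b\,g_1C_1\frac{\gamma_b}{\gamma_a}\,e^{-(\gamma_a+\gamma_b)t_e}\,[1+o(1)], \tag{10}
$$

*where*

$$
\mathcal T=\int_0^\infty\Psi(\tau)\,d\tau,\qquad
\Psi(\tau)=\frac{e^{-\gamma_b\tau}}{1-Y_1e^{-\gamma_b\tau}}\prod_j\big(1-Y_je^{-\Gamma_j^b\tau}\big)^{-g_j}.
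$$

*A second echo occurs later.*

The echo time is the lifetime of the narrowest level multiplied by a logarithm of the dwell time. It therefore grows linearly with the barrier height seen from B. No expansion in the couplings $a_j,b_j$ is involved.

**Switching Statistics as a Spectrometer.** The full two-time distribution contains much more than one peak.

*Theorem 3. For finitely or infinitely many levels,*

$$
\mathcal R(t_1,t_2)\equiv\lim_{\epsilon\to0}\frac{f_{ba}(t_1,t_2)}{\bar k_a\bar k_b}
=\prod_j\big[(1-X_j\xi_j)(1-Y_j\zeta_j)+C_j\xi_j\zeta_j\big]^{-g_j}, \tag{11}
$$

*where $\xi_j=e^{-\Gamma_j^at_2}$ and $\zeta_j=e^{-\Gamma_j^bt_1}$. The error before the limit is $O(\bar k_bt_1+\bar k_at_2)$.*

*Suppose that $a_j\ne b_j$ for all $j$, and count levels with identical parameters as one. Then $\mathcal R$ on any open set of times uniquely determines the number of levels and all of $g_j,\Gamma_j^a,\Gamma_j^b,w_j^a,w_j^m,w_j^b$.*

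Appendix D shows that the factorization (11) is unique. Each factor is then inverted by

$$
\rho^2=\frac{C\,(Y-W)}{Y\,(W-X)},\qquad \cosh\frac{w^m}2=\frac{\rho^2-1+X}{2\rho\sqrt X},\qquad \rho>0, \tag{12}
$$

after which Eq. (9) gives $a$ and $b$. The mean dwell times then fix $K_{AB}$ and $K_{BA}$. The exception cannot be removed: if $a=b$, then $X=Y=W$, and this single number does not determine $w^m$.

Switching times alone thus give the spontaneous Hawking emission rate $g_j\Gamma_j^s\nu_j^s$ into every stored level of both black holes. They also give the level energies, in units of $T$, around the unstable intermediate black hole. This is a uniqueness statement for exact data, and we have not studied its sensitivity to noise.

**Dependence on the Parameters.** For finitely many levels and small couplings, Eq. (8) becomes

$$
D\simeq-K_{AB}K_{BA}\,e^{-K_{BA}t_1-K_{AB}t_2}\sum_ja_jb_jV_j\,U_j^b(t_1)\,U_j^a(t_2). \tag{13}
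$$

Here $V_j=g_j\nu_j^m(1+\nu_j^m)$ and $U_j^a(t)=e^{-\Gamma_j^at}-K_{AB}(1-e^{-\Gamma_j^at})/\Gamma_j^a$, with the analogous definition for B. Weak-disorder expansions of this kind are familiar from single-molecule kinetics [7].

If the two phases have identical rates and widths, the same-time sum in Eq. (13) is a sum of squares. For two different widths these have no common zero, so the nodes are lost at this order. This is why the many-level statements carry extra hypotheses.

For one level with $\Gamma^a,\Gamma^b,K_{AB}\ll K_{BA}$, Eq. (13) has an echo at $t=2/K_{BA}$ with contrast $abV$. As an example, take the state of Table I and a single resonator mode with $\beta q=0.1$ and $\nu^m=1$. Then $a\approx0.095$ and $b\approx0.0015$, and the contrast is about $3\times10^{-4}$. This is nearly nine orders of magnitude above that of Eq. (3). Neutral levels behind the centrifugal barrier are sparsely occupied and give a far weaker signal.

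In conclusion, diffusion of the horizon radius alone produces no echo, whereas Hawking quanta that outlive a transition do. Their spectrum is encoded in the statistics of two consecutive dwell times. The proofs use only Eqs. (5)–(7). They therefore also apply to a bistable acoustic horizon of the kind proposed in Ref. [8], provided that it exchanges phonons in detailed balance with narrow resonances obeying (5).

## Appendix A: Harmonic Model and Trapped Levels

### 1. Exact Solution of the Harmonic Model

In Ref. [8] the displacement $x$ in phase $s$ is an Ornstein–Uhlenbeck process with loss rate $\text{const}-K_{s_2}x^2$. The densities $f_b$ and $f_{ba}$ start from a centered Gaussian of variance $\theta_a$, and $f_a$ starts from one of variance $\theta_b$.

During the stay in B the surviving density remains Gaussian, with variance $\sigma(t)$. The survival weight in A from an initial point $x$ is proportional to $e^{c(t)x^2}$. Substitution in the forward and backward equations gives

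$$
\dot\sigma=2\lambda_b(\theta_b-\sigma)+2K_{b_2}\sigma^2,\qquad
\dot c=K_{a_2}-2\lambda_ac+4\lambda_a\theta_ac^2,
$$

with $\sigma(0)=\theta_a$ and $c(0)=0$. Averaging $e^{cx^2}$ over the variances $\sigma(t_1)$ and $\theta_b$, we find

$$
\frac{f_{ba}(t_1,t_2)}{f_b(t_1)f_a(t_2)}=\left[\frac{1-2c(t_2)\theta_b}{1-2c(t_2)\sigma(t_1)}\right]^{1/2}.
$$

To leading order, $c=K_{a_2}(1-e^{-2\lambda_at})/2\lambda_a$ and $\sigma-\theta_b=(\theta_a-\theta_b)e^{-2\lambda_bt}$. This gives Eq. (3).

For Table I, $(r_A,r_m,r_B)\approx(0.102,3.80,8.76)$, $G''(r_A)\approx9.25$ and $G''(r_B)\approx0.0744$, with $\lambda=G''/\eta$ and $\theta=T/G''$. The echo time in Eq. (3) does not depend on the smoothing widths of Ref. [8], so it does not reproduce the shifts in the last two rows of the table there. Rounding is a possible cause of those shifts, since the signal lies about thirteen orders of magnitude below the terms being subtracted.

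### 2. Ordering of the Trapped Levels

Following Gannot [9], we define trapped levels by a Dirichlet wall inside the centrifugal barrier. For a fixed overtone and large angular momentum $\ell$, a wall at any fixed $R_0>2M(r_B)$ serves for all three geometries. For a neutral scalar with $\mu^2\ge0$, the squared frequencies are the min–max values of

$$
\frac{\int_{R_0}^\infty\big[fR^2\psi'^2+(\ell(\ell+1)+\mu^2R^2)\psi^2\big]dR}{\int_{R_0}^\infty f^{-1}R^2\psi^2\,dR},
\qquad f=1-\frac{2M}R+\frac{Q^2}{R^2}+\frac{R^2}{L^2}.
$$

Increasing $M$ lowers the numerator and raises the denominator, so each level falls strictly. Moreover, $2M'(r)=1+3r^2/L^2-Q^2/r^2$ is increasing and equals $4\pi Tr_A>0$ at $r_A$. Hence $M(r_A)<M(r_m)<M(r_B)$, and $a_j,b_j>0$.

## Appendix B: Green's Functions and Switching Distributions

### 1. The Exchange Propagator

Write $P_t^s=e^{tL_s}$. The levels evolve independently under $P^s_t$, each as a linear birth–death process with immigration. We use the following classical facts [13].

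The operator $-L_s$ is self-adjoint in $L^2(\pi_s)$, where

$$
\pi_s(n)=\prod_j\binom{n_j+g_j-1}{n_j}(1-z_j^s)^{g_j}(z_j^s)^{n_j}.
$$

For finitely many levels it has a complete basis of products of Meixner polynomials, with eigenvalues $\sum_jl_j\Gamma_j^s$, $l_j=0,1,\dots$. For one level and $0<x<1/z$,

$$
P_t\,x^n=\frac{[1+(\bar\nu-p)(1-x)]^n}{[1+\bar\nu(1-x)]^{n+g}},\qquad p=e^{-\Gamma t},\quad\bar\nu=\nu(1-p). \tag{B1}
$$

Equation (B1) has a branching interpretation. Each initial quantum is kept with probability $p/(1+\bar\nu)$. Each kept quantum is replaced by a geometrically distributed number $Z\ge1$ of quanta, with mean $1+\bar\nu$. An independent negative binomial number $I$, of shape $g$, is then added. In particular, an extra initial quantum only adds descendants, and their mean number is $p$.

### 2. Distributions for Switching Events

Let $H_s=k_s-L_s$ be the self-adjoint operator of the process killed at the next switch, so that $h_s(t)=e^{-tH_s}k_s$. Equation (6) gives

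$$
\pi_ak_a/\bar k_a=\pi_bk_b/\bar k_b=\pi_m .
$$

The stationary flux into either phase is therefore $\pi_m$, and $f_s=\langle h_s\rangle_m$. Since $H_s1=k_s$, the mean dwell time is $\langle k_sH_s^{-2}k_s\rangle_s/\bar k_s=1/\bar k_s$. Self-adjointness gives

$$
f_{ba}=\frac{\langle k_b\,e^{-t_1H_b}[k_bh_a(t_2)]\rangle_b}{\bar k_b}=\langle h_b(t_1)h_a(t_2)\rangle_m,
$$

which proves Eq. (8).

The function $D$ is continuous. Indeed, $h_a(t)$ is continuous in $L^2(\pi_a)$, which embeds in $L^1(\pi_m)$, while $h_b$ is pointwise continuous with $0<h_b\le K_{BA}$.

The Feynman–Kac formula reads $h_s(t,n)=E_n[k_s(n(t))\exp(-\int_0^tk_s)]$. Expanding it to first order in the couplings, with $E_nn_j(t)=n_je^{-\Gamma_j^st}+\text{const}$, gives Eq. (13).

### 3. The Rare-Switching Limit

Put $\hat k_s=k_s/\bar k_s$, which is independent of $\epsilon$, and $\hat h_s=h_s/\bar k_s$. Duhamel's formula is

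$$
\hat h_s(t)=P_t^s\hat k_s-\bar k_s\int_0^tP_\tau^s\big[\hat k_s\hat h_s(t-\tau)\big]d\tau,\qquad0\le\hat h_s(t)\le P_t^s\hat k_s. \tag{B2}
$$

For $s=a$ the bracket is bounded in $L^2(\pi_a)$ by $\langle\hat k_a^4\rangle_a^{1/2}$. For $s=b$ it is bounded pointwise by $\sup\hat k_b^2$. Therefore $\mathcal R=\langle P^b_{t_1}\hat k_b\;P^a_{t_2}\hat k_a\rangle_m$, with the error stated in Theorem 3.

This average factorizes over levels. For one level, Eq. (B1) at $x=z^m/z^s$ gives

$$
P_t^s\hat k_s(n)=\frac{(1-y_sp/z^s)^n}{(1-y_sp)^{n+g}},\qquad y_s=\frac{z^s-z^m}{1-z^m}.
$$

Summing the negative binomial series yields

$$
\mathcal R^{-1/g}=\frac{(1-y_a\xi)(1-y_b\zeta)-z^m(1-y_a\xi/z^a)(1-y_b\zeta/z^b)}{1-z^m}.
$$

The coefficients of $-\xi$ and $-\zeta$ are $y_a^2/z^a=X$ and $y_b^2/z^b=Y$. The coefficient of $\xi\zeta$ exceeds $XY$ by

$$
-y_ay_b\,\frac{z^m(1-z^a)(1-z^b)}{z^az^b(1-z^m)^2}=C.
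$$

This proves Eq. (11). These expressions also bound $X_j$, $Y_j$ and $C_j$ by a constant times $z_j^b+z_j^ae^{2a_j}$, so an infinite product converges absolutely.

At $t_1=t_2=0$ the calculation is exact for all rates. It gives

$$
\frac{f_{ba}(0,0)}{f_b(0)f_a(0)}=\prod_j\left[1+\frac{C_j}{(1-X_j)(1-Y_j)}\right]^{-g_j}<1,
$$

so $D(0,0)<0$.

### 4. Late Times

Take finitely many levels. Since $H_s\ge-L_s$, the spectrum of $H_s$ is discrete. Irreducibility makes its lowest eigenvalue $\mu_s>0$ simple, with a positive eigenfunction $\phi_s$. The bound $\langle u^2\rangle_m\le\langle uH_su\rangle_s/\bar k_s$ and the spectral theorem then give, for a suitable normalization,

$$
e^{\mu_st}h_s(t)\to\phi_s\quad\text{in }L^2(\pi_m). \tag{B3}
$$

An extra initial quantum raises $k_a$ and lowers $k_b$ for as long as it has descendants. The survival probability $e^{-tH_s}1$ is therefore nonincreasing in each $n_j$ for A and nondecreasing for B. Letting $t\to\infty$ shows that the same holds for $\phi_a$ and $\phi_b$. Both depend on $n_1$, because $k_s=\mu_s+L_s\phi_s/\phi_s$ does.

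Harris's inequality [14] states that oppositely monotone functions of independent variables have nonpositive covariance. Applying it at fixed $n_1$ gives

$$
\mathrm{Cov}_m(\phi_a,\phi_b)\le\mathrm{Cov}_m\big(E[\phi_a|n_1],E[\phi_b|n_1]\big)<0.
$$

The last inequality is strict because the conditional means are nonconstant, oppositely monotone functions of one variable. By Eq. (B3), $D(\kappa t,t)$ is negative for all large $t$ and tends to zero.

## Appendix C: Existence and Position of the Echo

### 1. Log-Concavity of the Dwell-Time Densities

For one level we show that $h_s(t,n)$ is log-concave in $n$. The strategy is that of Brascamp and Lieb for diffusions [15]. The discrete preservation step is of a known type [16], and we include its proof.

Let $\phi$ be positive, bounded and log-concave on the nonnegative integers. Let $I,Z_1,Z_2,\dots$ be independent nonnegative integer variables with log-concave laws, the $Z_i$ identically distributed. We claim that $\psi(n)=E\phi(I+Z_1+\dots+Z_n)$ is log-concave.

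Convolution preserves log-concavity, so $\tilde\phi(x)=E\phi(x+I+Z_1+\dots+Z_n)$ is log-concave. Hence

$$
\tilde\phi(0)\,\tilde\phi(Z_{n+1}+Z_{n+2})\le\tilde\phi(Z_{n+1})\,\tilde\phi(Z_{n+2}).
$$

Averaging gives $\psi(n)\psi(n+2)\le\psi(n+1)^2$, as claimed.

Apply this first with geometric $Z_i$ and negative binomial $I$, and then with Bernoulli $Z_i$ and $I=0$. By the branching form of Eq. (B1), $P_t$ preserves log-concavity.

Each $k_s$ is log-linear and convex, so $k_s$ and $e^{-\tau k_s}$ are log-concave, and their product is bounded. The Trotter formula

$$
h_s(t)=\lim_{N\to\infty}\big(P^s_{t/N}\,e^{-tk_s/N}\big)^Nk_s
$$

converges in $L^2(\pi_s)$ and hence pointwise. Thus $h_s(t,\cdot)$ is log-concave, and in particular unimodal.

### 2. Proof of Theorem 1

Appendix B gives the signs at $t=0$ and at late times. It remains to find a time at which $D>0$. Write $u_t=h_a(t)$, $v_t=h_b(\kappa t)$ and $\bar u_t=\langle u_t\rangle_m$. Summation by parts gives

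$$
D(\kappa t,t)=\sum_{n\ge0}S_t(n)\,d_t(n), \tag{C1}
$$

where

$$
S_t(n)=\sum_{l>n}\pi_m(l)\,[u_t(l)-\bar u_t],\qquad d_t(n)=v_t(n+1)-v_t(n).
$$

The sum converges absolutely, because $S_t$ is bounded and $v_t$ is bounded and unimodal.

In each of the sequences $S_t$ and $d_t$, every positive entry precedes every negative entry. For $d_t$ this is unimodality. For $S_t$, note that $\{n:u_t(n)>\bar u_t\}$ is an interval. The sequence $S_t$ is nonnegative before that interval, decreasing on it and nonpositive after it.

Now define two relatively open subsets of $[0,\infty)$:

$$
O_1=\{t:\ S_t(n)>0>d_t(n)\text{ for some }n\},\qquad
O_2=\{t:\ S_t(n')<0<d_t(n')\text{ for some }n'\}.
$$

They are disjoint. At a common time, the signs of $S_t$ would require $n<n'$, while those of $d_t$ would require $n'<n$.

Both sets are nonempty. We have $0\in O_1$, since $k_a$ increases and $k_b$ decreases. For $O_2$, choose $n'$ with $\phi_b(n'+1)>\phi_b(n')$. Because $\phi_a$ is nonincreasing and nonconstant, Eq. (B3) gives $S_t(n')<0<d_t(n')$ for large $t$.

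Since $[0,\infty)$ is connected, some $t_*>0$ lies in neither set. At $t_*$ every term of Eq. (C1) is nonnegative.

Finally we show that the sum is not zero. By Eq. (B1), $0<v_{t_*}\le P^b_{\kappa t_*}k_b\to0$ as $n\to\infty$. Log-concavity then gives $d_{t_*}(n)<0$ for all large $n$. If the sum vanished, $S_{t_*}(n)$ would vanish for all large $n$, so $u_{t_*}$ would eventually equal its mean. A positive log-concave sequence that is eventually constant is nondecreasing. Hence $u_{t_*}\le\bar u_{t_*}$ everywhere, and $u_{t_*}$ would be constant.

However, $u_{t_*}=e^{-t_*H_a}k_a$ lies in the domain of every power of $H_a$, and a nonzero constant does not. The rates in $L_a$ grow only linearly, so $H_a^l1=k_a^l[1+o(1)]$ as $n\to\infty$. This is not in $L^2(\pi_a)$ once $2la\ge w^a$. Therefore $D(\kappa t_*,t_*)>0$. ∎

### 3. Proof of Theorem 2

Let $\mathrm{sd}(u)$ be the standard deviation under $\pi_a$, and let $\mathrm{Lip}(v)=\sup_{n,j}|v(n+e_j)-v(n)|$. We use three estimates:

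$$
\mathrm{sd}(P_t^au)\le e^{-\gamma_at}\mathrm{sd}(u),\qquad
\mathrm{Lip}(P_t^bv)\le e^{-\gamma_bt}\mathrm{Lip}(v),\qquad
|\mathrm{Cov}_m(u,v)|\le\text{const}\cdot\mathrm{sd}(u)\,\mathrm{Lip}(v). \tag{C2}
$$

The first follows from the spectrum of $L_a$, and the second from the mean number of descendants of an extra quantum. The third is Hölder's inequality applied to $\langle(u-\langle u\rangle_a)(v-\langle v\rangle_m)\hat k_a\rangle_a$.

Consider times $t=\gamma_b^{-1}\ln(1/\epsilon)+O(1)$. All estimates below are uniform in such a window.

In phase A, the integral term of Eq. (B2) has standard deviation $O(\epsilon)$. This is $o(e^{-\gamma_at})$ because $\gamma_a<\gamma_b$. Hence

$$
\hat h_a(t)=\text{const}+e^{-\gamma_at}[\varphi+o(1)]\quad\text{in }L^2(\pi_a),
$$

where $\varphi$ is the projection of $\hat k_a$ on the eigenspace of $-L_a$ with eigenvalue $\gamma_a$.

In phase B, Eqs. (B2) and (C2) give $\mathrm{Lip}(\hat h_b(t))=O(\epsilon)$. Thus

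$$
\frac{D(t,t)}{\bar k_a\bar k_b}=e^{-\gamma_at}\big[\mathrm{Cov}_m(\varphi,\hat h_b(t))+o(\epsilon)\big].
$$

To evaluate the covariance, first note that Eq. (11) implies

$$
\mathrm{Cov}_m(\varphi,P_\tau^b\hat k_b)=\lim_{t_2\to\infty}e^{\gamma_at_2}\big[\mathcal R(\tau,t_2)-\mathcal R(\tau,\infty)\mathcal R(\infty,t_2)\big]=-g_1C_1\Psi(\tau).
$$

Next, the Feynman–Kac formula gives $e^{-K_{BA}t}P_t^b\hat k_b\le\hat h_b(t)\le P_t^b\hat k_b$. Since $t\to\infty$ and $\epsilon t\to0$, we have $\hat h_b(t-\tau)\to1$ pointwise and boundedly for each fixed $\tau$.

Insert Eq. (B2) into the covariance. By Eq. (C2) the integrand is bounded by a constant times $e^{-\gamma_b\tau}$, so dominated convergence applies. Using $\Psi(t)=e^{-\gamma_bt}[1+o(1)]$, we obtain

$$
D(t,t)=\bar k_a\bar k_b\,g_1C_1\,e^{-\gamma_at}\big[\bar k_b\mathcal T-e^{-\gamma_bt}+o(\epsilon)\big].
$$

The leading expression has a unique maximum, at $e^{-\gamma_bt}=\gamma_a\bar k_b\mathcal T/(\gamma_a+\gamma_b)$, and it is positive there. Uniform convergence gives a local maximum of $\delta$ obeying Eq. (10). By Appendix B, $D$ later becomes negative and tends to zero, which produces the second echo. ∎

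## Appendix D: Reconstruction of the Spectrum

### 1. Uniqueness of the Factors

Let $E_j=1-X_j\xi_j-Y_j\zeta_j+W_j\xi_j\zeta_j$. The widths are bounded and $\sum_jg_j(X_j+Y_j+W_j)<\infty$. Therefore $1/\mathcal R=\prod_jE_j^{g_j}$ is an entire function of $(t_1,t_2)\in\mathbb C^2$, fixed by its values on any real open set. Its zeros are those of its factors, and only finitely many factors vanish in any bounded region.

The zero set of one factor is the curve $\zeta=(1-X\xi)/(Y-W\xi)$. Along it,

$$
\frac{dt_1}{dt_2}=-\frac1{\Gamma^b}\frac{d}{dt_2}\ln\frac{1-Xe^{-\Gamma^at_2}}{Y-We^{-\Gamma^at_2}}.
$$

Any arc of the curve determines this meromorphic function of $t_2$. Its poles are as follows, with $l\in\mathbb Z$:

- at $t_2=(\ln X+2\pi il)/\Gamma^a$, with residue $-1/\Gamma^b$;
- at $t_2=(\ln(W/Y)+2\pi il)/\Gamma^a$, with residue $+1/\Gamma^b$.

The two families do not cancel, because $W-XY=C>0$. They determine $\Gamma^a$, $\Gamma^b$, $X$ and $W/Y$. One point on the arc then determines $Y$.

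Distinct factors therefore share no arc, and the zero set of $1/\mathcal R$ identifies every factor. On its own curve, a factor has $\partial_{t_1}E=\Gamma^b\zeta(Y-W\xi)\ne0$. Thus $g_j$ is the order of vanishing of $1/\mathcal R$ at a generic point of the $j$th curve.

### 2. Recovery of the Boltzmann Factors

Fix a level and set

$$
\rho=\frac{\sinh(w^a/2)}{\sinh(w^m/2)},\qquad\rho'=\frac{\sinh(w^b/2)}{\sinh(w^m/2)},\qquad\chi=\cosh\frac{w^m}2 .
$$

The addition formulas give $\rho=\cosh(a/2)+\chi\sqrt X$ and $\rho'=\cosh(b/2)-\chi\sqrt Y$. Using $\cosh^2(a/2)=1+X(\chi^2-1)$ and its analogue for $b$, we find

$$
2\chi=\frac{\rho^2-1+X}{\rho\sqrt X}=\frac{1-Y-\rho'^2}{\rho'\sqrt Y}.
$$

Equation (9) says that $\rho\rho'=C/\sqrt{XY}$. Eliminating $\rho'$ gives

$$
Y(W-X)\,\rho^2=C\,(Y-W).
$$

Finally, $1-Y=\rho'\sinh[(w^m+b)/2]/\sinh(w^m/2)$, and hence

$$
W-X=C-X(1-Y)=\rho'\sqrt X\,\frac{\sinh[(b-a)/2]}{\sinh(w^m/2)}.
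$$

This is nonzero exactly when $a\ne b$. Equation (12) follows, which completes the proof of Theorem 3. ∎
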